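\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HmuG}{H_\mu^1(\G)}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{The critical exponents of mass-constrained NLS ground states\\ on periodic metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

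\begin{document}

\maketitle

\begin{abstract}
We study ground states with prescribed mass of the focusing nonlinear Schr\"odinger equation on metric graphs that are periodic under an arbitrary group. Every such graph has a critical exponent: below it there are ground states of all masses, and above it a positive mass threshold appears. We prove that the set of critical exponents of periodic graphs is exactly $[2,3]\cup\{10/3,4,6\}$. If the exponent is written as $2+4/d$, this means that an effective dimension $d<4$ is an integer, given by the volume growth, whereas every real $d\geq4$ occurs. The latter values are realized by equilateral Cayley graphs of degree ten, on which uniqueness of ground states fails at infinitely many masses.
\end{abstract}

\section{Introduction}

A periodic metric graph is one-dimensional at small scales, while at large scales it resembles its symmetry group. The nonlinear Schr\"odinger equation is sensitive to both scales, and the way in which they compete has been examined for one type of periodicity at a time. Dovetta \cite{dovetta} proved that on $\zz$-periodic graphs there are ground states of every mass for every power $p\in(2,6)$, and pointed out that different behaviours have to be expected when the periodicity cell is repeated along two, or infinitely many, directions. On the square grid, Adami, Dovetta, Serra and Tilli \cite{ADST} found that small masses carry no ground state as soon as $p\geq4$, a phenomenon they called \emph{dimensional crossover}. The same is true on the honeycomb \cite{ADR} and, by recent work of Soave and Villata \cite{SV}, on general $\zz^2$-periodic graphs. On the cubic grid the transition takes place at $p=10/3$ \cite{AD}. In all these cases, as on the discrete lattice \cite{weinstein}, one meets the $L^2$-critical exponent $2+4/d$ of a Euclidean space. On homogeneous trees, Dovetta, Serra and Tilli \cite{DST trees} obtained a mass threshold for $p\geq4$ and left the range $p<4$ open.

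In this paper we determine all the exponents at which the crossover can take place, with no restriction on the symmetry group. We call a non-compact metric graph $\G$ \emph{periodic} if its edges fall into finitely many classes under length-preserving automorphisms (see Section \ref{sec:periodic}). For $p\in(2,6)$ we consider the energy
\begin{equation}\label{EQ-energy}
E(u,\G)=\frac12\int_\G|u'|^2\,dx-\frac1p\int_\G|u|^p\,dx
\end{equation}
on the space of real-valued functions of mass $\mu>0$,
\[
\HmuG:=\{u\in H^1(\G)\,:\,\|u\|_2^2=\mu\}\,.
\]
A \emph{ground state} of mass $\mu$ is a function attaining $\EE_\G(\mu):=\inf_{u\in\HmuG}E(u,\G)$. It solves
\begin{equation}\label{EQ-NLSE}
u''+|u|^{p-2}u=\lambda u
\end{equation}
on every edge, for some Lagrange multiplier $\lambda$, with Kirchhoff conditions at the vertices.

In this generality the bottom of the spectrum may be positive, and the kinetic energy has to be measured from there. We set
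\[
\lambda_\G:=\inf_{u\in H^1(\G)\setminus\{0\}}\frac{\|u'\|_2^2}{\|u\|_2^2}\,,\qquad D(u):=\|u'\|_2^2-\lambda_\G\|u\|_2^2\,,
\]
and we denote by $K_p\in(0,+\infty]$ the best constant in the Gagliardo--Nirenberg inequality
\begin{equation}\label{EQ-GN}
\|u\|_p^p\leq K_p\,\|u\|_2^{p-2}\,D(u)\,,\qquad u\in H^1(\G)\,.
\end{equation}
The \emph{critical exponent} $p_\G$ and the \emph{effective dimension} $d_\G\in[1,+\infty]$ of $\G$ are defined by
\[
p_\G=2+\frac4{d_\G}:=\inf\{p\in(2,6]\,:\,K_p<+\infty\}
\]
(Section \ref{sec:restrictions} shows that $K_6$ is always finite). These names are justified by the following statement, which is proved by the variational arguments of \cite{ADST,dovetta,DST trees}.

\begin{thm}\label{THM 1}
Let $\G$ be a periodic graph, $p\in(2,6)$ and $\mu_p:=\big(p/(2K_p)\big)^{2/(p-2)}\geq0$. Ground states of mass $\mu$ exist if $\mu>\mu_p$ and do not exist if $\mu<\mu_p$. Moreover:
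\begin{itemize}
\item[(i)] if $p<p_\G$, then ground states exist for every $\mu>0$;
\item[(ii)] if $p>p_\G$, then $\mu_p>0$ and ground states exist if and only if $\mu\geq\mu_p$.
\end{itemize}
\end{thm}

The question is thus which numbers $p_\G$ can be. We say that $\G$ has \emph{growth degree} $d<+\infty$ if the measure of its balls of radius $r\geq1$ is comparable to $r^d$, and that the growth degree is $+\infty$ if this measure grows faster than any power of $r$. By theorems of Gromov and Trofimov, every periodic graph has a growth degree, which is a positive integer or $+\infty$. Our main result is the following.

\begin{thm}\label{THM 2}
The set of the critical exponents of periodic graphs is
\[
[2,3]\cup\Big\{\frac{10}3,\,4,\,6\Big\}\,,
\]
that is, the set of their effective dimensions is $\{1,2,3\}\cup[4,+\infty]$. More precisely:
\begin{itemize}
\item[(i)] if $\lambda_\G=0$, then $d_\G$ is the growth degree of $\G$, and $K_{p_\G}<+\infty$ when $d_\G$ is finite;
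\item[(ii)] if $\lambda_\G>0$, then $K_3<+\infty$, so that $d_\G\geq4$; if in addition $\G$ is a tree, then $d_\G=+\infty$;
\item[(iii)] for every real number $d\geq4$ there is a Cayley graph $\G_d$, with vertices of degree $10$ and edges of length $1$, such that $\lambda_{\G_d}>0$ and $d_{\G_d}=d$.
\end{itemize}
\end{thm}

Part (iii) is the core of the paper. The graphs $\G_d$ have exponential growth and satisfy a linear isoperimetric inequality, as a homogeneous tree does, and all their vertices are equivalent. Yet their crossover takes place at the exponent of a space of finite dimension $d$, which may be irrational. By contrast, from $p=3$ on the volume growth alone decides whether there is a threshold, as Theorem \ref{THM 1} and parts (i)--(ii) give at once the following converse to the existence results of \cite{AD,ADST,dovetta,SV}.

\begin{cor}\label{COR}
Let $\G$ be a periodic graph and $p\in[3,6)$. Ground states exist for every mass if and only if the growth degree of $\G$ is smaller than $4/(p-2)$.
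\end{cor}

The graph $\G_4$ shows that this statement is false for every $p\in(2,3)$. Note also that, by Theorem \ref{THM 2}(ii), on a homogeneous tree of degree at least $3$ the threshold is positive and carries a ground state for every $p\in(2,6)$. This answers the questions in \cite[Remark 1.3]{DST trees} for the unrooted tree.

The construction of $\G_d$ involves infinitely many length scales, and the ground states jump from one scale to another as the mass decreases.

\begin{thm}\label{THM 3}
Let $d\geq4$. The graph $\G_d$ can be chosen so that the following holds for every $p\in(2,2+4/d)$: there is a sequence of masses tending to $0$, at each of which there exist two ground states with different Lagrange multipliers.
\end{thm}

Such ground states are not related by any symmetry. Graphs having one mass with this property were constructed in \cite{DST uniq}, and $\zz$-periodic examples with $p$ close to $6$ were given in \cite{dovetta uniq}. We do not discuss here the power $p=6$, nor the existence of ground states when both $p=p_\G$ and $\mu=\mu_p$.

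Let us indicate where the number $4$ comes from. When $\lambda_\G>0$, the Green function at the bottom of the spectrum turns out to lie in weak $\ell^2$, like the Green function of $\zz^4$, and this gives $d_\G\geq4$. In the opposite direction, we arrange that a large finite subgroup, of order $N$, acts as a potential well. The interaction among the translates of the well lowers the bottom of the spectrum by at most $O(N^{-1/2})$. By imposing further long relations on the group, we lower it instead by about $N^{-2/d}$, which is possible if $d\geq4$. The state trapped in the well then has the same excess of kinetic energy as a state of volume $N$ in $\rr^d$. The new relations create a much larger well, and the procedure can be iterated.

\medskip
The paper is divided as follows. Section \ref{sec:periodic} fixes the class of graphs and reduces \eqref{EQ-GN} to a discrete inequality. Section \ref{sec:threshold} proves Theorem \ref{THM 1}, and Section \ref{sec:restrictions} proves parts (i)--(ii) of Theorem \ref{THM 2}. Section \ref{sec:construction} contains the construction of $\G_d$ and the proof of Theorem \ref{THM 3}. Appendix \ref{appendix} provides the expanders used in the construction. Throughout, $C$ and $c$ are positive constants that may change from line to line, and $a\asymp b$ means $ca\leq b\leq Ca$.

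\section{Periodic graphs: definition and discrete reduction}\label{sec:periodic}

\begin{defn}\label{DEF-periodic}
A \emph{periodic graph} is a connected, non-compact, locally finite metric graph $\G$, with edges of finite length, whose group of length-preserving automorphisms has finitely many orbits on the set of edges.
\end{defn}

This includes the graphs of \cite{dovetta,SV} and, more generally, all infinite connected normal coverings of compact graphs. The degrees are bounded, and the edge lengths $\ell_e$ take finitely many values. We write $V$ for the set of vertices and $a\sim b$ if $a,b\in V$ are distinct and adjacent. As on every non-compact graph \cite{AST}, we have
\begin{equation}\label{EQ-GN 1d}
\|u\|_p^p\leq C\,\|u\|_2^{\frac p2+1}\|u'\|_2^{\frac p2-1}\,,\qquad u\in H^1(\G),\quad p\geq2\,.
\end{equation}

Observe that $D(u)>0$ for every $u\not\equiv0$. Otherwise $\lambda_\G$ would be an eigenvalue. Being the lowest one, it would be simple, with a positive eigenfunction. This function would be invariant under all automorphisms, and so it could not belong to $L^2(\G)$.

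Set $\nu:=\sqrt{\lambda_\G}$. Testing $D$ on the function equal to $\sin(\pi x/\ell_e)$ on an edge $e$ and to $0$ elsewhere gives $\nu\ell_e<\pi$. Hence every $f\in\ell^2(V)$ has a unique extension $\tilde f\in H^1(\G)$ solving $\tilde f''+\nu^2\tilde f=0$ on each edge, and $\|\tilde f\|_{L^q(\G)}\asymp\|f\|_{\ell^q(V)}$ for $q\geq2$. Denoting by $a_e,b_e$ the endpoints of $e$, one computes
\begin{equation}\label{EQ-L}
D(\tilde f)=\sum_{e}\frac{\nu}{\sin\nu\ell_e}\Big[\cos(\nu\ell_e)\big(f(a_e)^2+f(b_e)^2\big)-2f(a_e)f(b_e)\Big]=:\ip{Lf}{f}\,,
\end{equation}
where $\nu/\sin\nu\ell_e$ stands for $1/\ell_e$ if $\nu=0$. The self-adjoint operator $L$ on $\ell^2(V)$ is bounded, non-negative and invariant under automorphisms. It has the form
\[
Lf(a)=m(a)f(a)-\sum_{b\sim a}c(a,b)f(b)\,,\qquad c(a,b)=c(b,a)>0\,.
\]
Every $u\in H^1(\G)$ splits as $u=\tilde f+w$, where $f=u|_V$ and $w$ vanishes on $V$. Integration by parts and $\nu\ell_e<\pi$ give
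\begin{equation}\label{EQ-split}
D(u)=\ip{Lf}{f}+D(w)\,,\qquad D(w)\geq c\,\|w\|_{H^1(\G)}^2\,.
\end{equation}
Applying this to a sequence with $\|u_n\|_2=1$ and $D(u_n)\to0$, we see that the bottom of the spectrum of $L$ is $0$.

\begin{prop}\label{PROP-discrete}
Let $p\in(2,6]$. Then $K_p<+\infty$ if and only if there is $C$ such that
\begin{equation}\label{EQ-GN discrete}
\|f\|_p^p\leq C\,\|f\|_2^{p-2}\ip{Lf}{f}\qquad\text{for every }f\in\ell^2(V)\,.
\end{equation}
In this case $K_r<+\infty$ for every $r\in[p,6]$.
\end{prop}

\begin{proof}
Taking $u=\tilde f$ in \eqref{EQ-GN} gives \eqref{EQ-GN discrete}. Conversely, assume \eqref{EQ-GN discrete} and let $\|u\|_2=1$. If $D(u)\geq1$, then \eqref{EQ-GN 1d} yields $\|u\|_p^p\leq CD(u)^{(p-2)/4}\leq CD(u)$. If $D(u)\leq1$, then \eqref{EQ-split} yields $\|w\|_p^p\leq CD(u)^{p/2}\leq CD(u)$ and $\|f\|_2\leq C$, so that $\|\tilde f\|_p^p\leq CD(u)$ as well. The last claim follows from $\|f\|_r^r\leq\|f\|_2^{r-p}\|f\|_p^p$.
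\end{proof}

\begin{rem}\label{REM-regular}
Suppose that all edges have length $1$ and all vertices have degree $10$. Let $P$ be the adjacency operator and $\rho:=\|P\|$, which is the top of its spectrum. Then \eqref{EQ-L} reads $L=\frac{\nu}{\sin\nu}(10\cos\nu-P)$. As the spectrum of $L$ starts at $0$, we get $10\cos\nu=\rho$. Thus $L$ is a positive multiple of $\rho-P$, and $\lambda_\G>0$ if and only if $\rho<10$.
\end{rem}

\section{The mass threshold}\label{sec:threshold}

\subsection{Preliminaries and compactness}

Fix $p\in(2,6)$ and set
\[
F(u):=\frac12D(u)-\frac1p\|u\|_p^p\,,\qquad\mathcal F(\mu):=\inf_{\HmuG}F=\EE_\G(\mu)-\frac{\lambda_\G}2\mu\,.
\]
Ground states are the minimizers of $F$ in $\HmuG$. By the definition of $\lambda_\G$ we have $\mathcal F(\mu)\leq0$. By \eqref{EQ-GN 1d}, $\mathcal F(\mu)$ is finite and minimizing sequences are bounded in $H^1(\G)$. Since $\mathcal F$ is the infimum of the concave functions $\mu\mapsto F(\sqrt\mu\,v)$, $v\in H^1_1(\G)$, it is continuous on $(0,+\infty)$.

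\begin{prop}\label{PROP-compactness}
Let $\{u_n\}\subset\HmuG$ be a minimizing sequence with $\liminf_n\|u_n\|_\infty>0$. Then, up to automorphisms and subsequences, $u_n$ converges in $L^2(\G)\cap L^p(\G)$ to a ground state. If $\mathcal F(\mu)<0$, this applies to every minimizing sequence.
\end{prop}

\begin{proof}
After composing with automorphisms, each $|u_n|$ attains its maximum in a fixed compact set. A subsequence converges weakly in $H^1(\G)$ and locally uniformly to some $u\not\equiv0$. Suppose that $m:=\|u\|_2^2<\mu$. Whenever $0<\|v\|_2^2<\mu$,
\[
\mathcal F(\mu)\leq F\Big(\frac{\sqrt\mu}{\|v\|_2}v\Big)<\frac{\mu}{\|v\|_2^2}F(v)\,.
\]
We use this for $v=u$ and for $v=u_n-u$, whose mass tends to $\mu-m$. By the Brezis--Lieb lemma \cite{BL},
\[
\mathcal F(\mu)=F(u)+\lim_nF(u_n-u)>\frac m\mu\mathcal F(\mu)+\frac{\mu-m}\mu\mathcal F(\mu)\,,
\]
which is absurd. So $u_n\to u$ in $L^2(\G)$, hence in $L^p(\G)$, and $u$ is a ground state by lower semicontinuity. The last claim follows from $F(u_n)\geq-\mu\|u_n\|_\infty^{p-2}/p$.
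\end{proof}

\subsection{Proof of Theorem \ref{THM 1}}

If $\mu>\mu_p$, the definition of $K_p$ provides $u\in\HmuG$ with $F(u)<0$, and a ground state exists by Proposition \ref{PROP-compactness}. If $\mu\leq\mu_p$, then
\[
F(u)\geq\frac12D(u)\Big(1-(\mu/\mu_p)^{\frac{p-2}2}\Big)\qquad\text{for every }u\in\HmuG\,,
\]
so that $\mathcal F(\mu)=0$, and this value is not attained when $\mu<\mu_p$. If $p<p_\G$, then $\mu_p=0$, which gives (i).

Let $p>p_\G$ and fix $r\in(p_\G,p)$. By Proposition \ref{PROP-discrete}, $K_r$ and $K_p$ are finite, so $\mu_p>0$. Take $u_n$ of mass $\mu_p$ and asymptotically optimal in \eqref{EQ-GN}, that is, $\|u_n\|_p^p/D(u_n)\to p/2$. By \eqref{EQ-GN 1d}, $D(u_n)$ is bounded. Therefore $F(u_n)\to0$ and the sequence is minimizing. Moreover,
\[
\|u_n\|_p^p\leq\|u_n\|_\infty^{p-r}K_r\,\mu_p^{\frac{r-2}2}D(u_n)
\]
shows that $\liminf_n\|u_n\|_\infty>0$. Proposition \ref{PROP-compactness} gives a ground state of mass $\mu_p$. \hfill$\Box$

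\section{Restrictions on the effective dimension}\label{sec:restrictions}

\subsection{The case $\lambda_\G=0$}

Here the result follows from two known facts on infinite, connected, locally finite graphs with finitely many orbits of vertices, both of which are presented in \cite[Section 5]{woess}. Let $v(r)$ be the number of vertices at combinatorial distance at most $r\geq1$ from a fixed vertex $o$.
\begin{itemize}
\item[(a)] Either $v(r)\asymp r^d$ for an integer $d\geq1$, or $v(r)/r^d\to+\infty$ for every $d$ (Gromov \cite{gromov}, Trofimov \cite{trofimov}).
\item[(b)] If $v(r)\geq cr^d$ with $d\geq1$, then at least $c'|\Omega|^{1-1/d}$ edges leave each finite non-empty set $\Omega\subset V$ (Coulhon and Saloff-Coste \cite{CSC,SC}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{THM 2}(i)]
Now $\ip{Lf}{f}\asymp\sum_{a\sim b}(f(a)-f(b))^2$. Assume that $v(r)\geq cr^d$. Applying (b) to the superlevel sets of $f^2$ and using the Cauchy--Schwarz inequality, we get
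\[
\|f\|_2^2\leq C\,|\supp f|^{2/d}\ip{Lf}{f}
\]
for finitely supported $f$. Given $f\in\ell^2(V)$, we apply this to the usual dyadic truncations $f_j:=\min\{(|f|-2^j)_+,2^j\}$, $j\in\zz$. Since $|\supp f_j|\leq4^{-j}\|f\|_2^2$,
\[
2^{j(2+4/d)}\,\big|\{|f|\geq2^{j+1}\}\big|\leq C\,\|f\|_2^{4/d}\ip{Lf_j}{f_j}\,.
\]
As $\sum_j\ip{Lf_j}{f_j}\leq\ip{Lf}{f}$, summing over $j$ gives \eqref{EQ-GN discrete} with $p=2+4/d$.

Conversely, assume that $v(r)\asymp r^d$ and that \eqref{EQ-GN discrete} holds. Testing it on $f=(r-\dist(o,\cdot))_+$ gives $r^{p+d}\leq Cr^{(p-2)(1+d/2)}r^d$ for all large $r$, whence $p\geq2+4/d$. In view of (a), the proof is complete.
\end{proof}

The piecewise affine interpolants of these test functions also show that $\lambda_\G=0$ whenever the growth degree is finite, a fact used in Corollary \ref{COR}.

\subsection{The case $\lambda_\G>0$}

For $\omega\in(0,1]$ let $G(a,b)$ be the kernel of $G:=(L+\omega)^{-1}$. All constants in this subsection are independent of $\omega$. For large $\sigma$, the operator $T:=\sigma-\omega-L$ has non-negative entries and norm at most $\sigma-\omega$. Thus $G=\sum_{n\geq0}\sigma^{-n-1}T^n$ is a sum of positive weights over paths. Retaining only the paths from $o$ to $x$ that visit $a$, and cutting them at the first visit, we find
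\begin{equation}\label{EQ-supermult}
G(o,x)\geq\frac{G(o,a)\,G(a,x)}{G(a,a)}\,,
\end{equation}
with equality if every path from $o$ to $x$ visits $a$. Moreover $G(a,a)\geq(\|L\|+1)^{-1}$.

Set $n(a):=\|G(a,\cdot)\|_2$. There is $\beta\geq1$ such that
\begin{equation}\label{EQ-harnack}
G(x,b)\leq\beta\,G(x,a)\quad\text{if }a\sim b\,,\qquad\qquad n(b)\leq\beta\,n(a)\quad\text{for all }a,b\in V\,.
\end{equation}
The first inequality follows from $(L+\omega)G(x,\cdot)\geq0$. It implies the second, for a larger $\beta$, because $n$ is invariant under automorphisms and there are finitely many orbits.

For random walks on non-amenable groups, the finiteness of the Green function at the spectral radius is due to Guivarc'h (see \cite[Section 7]{woess}). On hyperbolic groups, Gou\"ezel \cite{gouezel} bounded the sum of its squares over spheres. We need the following estimate, which uses no geometry.

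\begin{prop}\label{PROP-green}
If $\lambda_\G>0$, then $|\{x\in V:G(o,x)\geq t\}|\leq Ct^{-2}$ for every $o\in V$ and $t>0$. In particular, $G(o,x)\leq C$ for all $o,x\in V$.
\end{prop}

\begin{proof}
Put $g:=G(o,\cdot)$ and $\gamma:=\max_aG(a,a)$, and let $\Omega$ be the finite set $\{g\geq t\}$. Fix $x\in V$ and set $h:=G(x,\cdot)/g$. By \eqref{EQ-supermult},
\[
h\leq s:=\frac{\gamma\,g(x)}{t^2}\qquad\text{on }\Omega\,.
\]
For $a\sim b$ define
\[
W(a,b):=c(a,b)\,g(a)g(b)\big(h(a)-h(b)\big)=c(a,b)\big(G(x,a)g(b)-G(x,b)g(a)\big)\,.
\]
This is antisymmetric and absolutely summable, and the equations solved by $g$ and $G(x,\cdot)$ give $\sum_{b\sim a}W(a,b)=g(x)(\one_{\{x\}}-\one_{\{o\}})(a)$. We multiply by $\bar h(a):=\min\{h(a),s\}$ and sum over $a$. With sums running over ordered pairs, we obtain
\[
\frac12\sum_{a\sim b}W(a,b)\big(\bar h(a)-\bar h(b)\big)=g(x)\big(\bar h(x)-\bar h(o)\big)\leq s\,g(x)\,.
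\]
All terms on the left are non-negative, and $\bar h=h$ on $\Omega$. Hence
\[
\frac12\sum_{\substack{a\sim b\\ a,b\in\Omega}}c(a,b)\,g(a)g(b)\Big(\frac{G(a,x)}{g(a)}-\frac{G(b,x)}{g(b)}\Big)^2\leq\frac{\gamma\,g(x)^2}{t^2}\,.
\]
Summing over $x$ and using the triangle inequality in $\ell^2(V)$, we get
\[
\frac12\sum_{\substack{a\sim b\\ a,b\in\Omega}}c(a,b)\,g(a)g(b)\Big(\frac{n(a)}{g(a)}-\frac{n(b)}{g(b)}\Big)^2\leq\frac{\gamma\,n(o)^2}{t^2}\,.
\]
Let $\psi:=n(o)\,g/n$, so that $g/\beta\leq\psi\leq\beta g$. The general term of the last sum equals $c(a,b)\,n(a)n(b)\,(y+y^{-1}-2)$ with $y=\psi(a)/\psi(b)$. Since $y+y^{-1}-2\geq\log^2y$, \eqref{EQ-harnack} gives
\[
\sum_{\substack{a\sim b\\ a,b\in\Omega}}\big(\log\psi(a)-\log\psi(b)\big)^2\leq\frac{C\gamma}{t^2}\,.
\]
Consider $\eta:=\big(\log(\psi/(\beta^2t))\big)_+$. If $\eta(a)>0$, then $g(a)>\beta t$, so that $a$ and all its neighbours lie in $\Omega$. Furthermore, $\eta\geq1$ on $\{g\geq3\beta^3t\}$. Applying the definition of $\lambda_\G>0$ to the piecewise affine interpolant of $\eta$, we conclude that
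\[
\big|\{g\geq3\beta^3t\}\big|\leq\|\eta\|_2^2\leq C\sum_{a\sim b}\big(\eta(a)-\eta(b)\big)^2\leq\frac{C\gamma}{t^2}\,.
\]
Thus $|\{G(o,\cdot)\geq t\}|\leq C\gamma t^{-2}$ for all $o$ and $t$. Choosing $o$ with $G(o,o)=\gamma$, and $t=\gamma$, shows that $\gamma\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM 2}(ii)]
Suppose that $G$ maps $\ell^{q'}(V)$ to $\ell^q(V)$ with norm bounded uniformly in $\omega$, where $q>2$ and $q'$ is the conjugate exponent. From $\ip f\varphi^2\leq\ip{(L+\omega)f}{f}\ip{G\varphi}{\varphi}$ we get, by duality and letting $\omega\to0$,
\begin{equation}\label{EQ-sobolev}
\|f\|_q^2\leq C\ip{Lf}{f}\,,\qquad f\in\ell^2(V)\,.
\end{equation}
By the weak Young inequality \cite[Theorem 6.36]{folland}, a kernel whose rows and columns are uniformly bounded in weak $\ell^2$ maps $\ell^{4/3}$ to $\ell^4$, with norm controlled by that bound. So Proposition \ref{PROP-green} gives \eqref{EQ-sobolev} with $q=4$. As $\|f\|_3^3\leq\|f\|_2\|f\|_4^2$, we obtain $K_3<+\infty$.

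Let now $\G$ be a tree, and let $G_n$ be the part of the kernel $G$ carried by the pairs at combinatorial distance $n$. Equality holds in \eqref{EQ-supermult} whenever $a$ lies on the geodesic from $o$ to $x$. If $\dist(o,x)=n$, the $n+1$ vertices $a$ of this geodesic thus satisfy $G(o,a)\geq c\,G(o,x)$, and Proposition \ref{PROP-green} gives $G(o,x)\leq C(n+1)^{-1/2}$. Since $G(o,x)/G(x,x)$ is multiplicative along geodesics, this improves to
\[
\|G_n\|_{\ell^1\to\ell^\infty}\leq C\theta^n\qquad\text{for some }\theta<1\,.
\]
By \eqref{EQ-harnack}, the non-zero values of $G_n$ lie in $[c\beta^{-n},C]$. Splitting this range dyadically, we deduce from Proposition \ref{PROP-green} that $\sum_xG_n(o,x)^2\leq C(n+1)$.

We next follow Haagerup's argument for free groups \cite{haagerup}. Root the tree and let $T_i(a)$ be the set of descendants of $a$ at distance $i$. For fixed $i$ these sets are disjoint. Sorting the pairs $(x,y)$ by the vertex $a$ of their geodesic that is closest to the root, we find, for $f,\varphi\geq0$,
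\[
\ip{G_nf}{\varphi}\leq C\sum_{i=0}^n\sum_{a\in V}\Big(\sum_{x\in T_i(a)}G(a,x)f(x)\Big)\Big(\sum_{y\in T_{n-i}(a)}G(a,y)\varphi(y)\Big)\leq C(n+1)^2\|f\|_2\|\varphi\|_2\,.
\]
By interpolation, $\|G_n\|_{\ell^{q'}\to\ell^q}\leq C(n+1)^2\theta^{n(1-2/q)}$, which is summable in $n$ for every $q>2$. Hence \eqref{EQ-sobolev} holds for every $q>2$. Since $\|f\|_q^q\leq\|f\|_2^{q-2}\|f\|_q^2$, we get $p_\G=2$.
\end{proof}

\section{Periodic graphs of prescribed dimension $d\geq4$}\label{sec:construction}

Throughout this section $d\in[4,+\infty)$ is fixed and
\[
\alpha:=\frac2d\in\Big(0,\frac12\Big]\,.
\]
The group of $\G_d$ will be the limit of a sequence of amalgamated products, each one a quotient of the previous one. The algebraic pattern is that of Dunwoody's folding sequences \cite{dunwoody}. That one factor of a free product can govern a random walk at its spectral radius was discovered by Cartwright \cite{cartwright}; see also \cite{DPT}. For amalgamated products and their Bass--Serre trees we refer to \cite{serre}.

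\subsection{Preliminaries on amalgamated products}

Let $\Gamma_0:=(\zz/3\zz)*\mathsf F_4$, where $\mathsf F_4$ is the free group of rank $4$, and let $S$ consist of the five standard generators and their inverses. From now on $e$ denotes the identity element, and $\Gamma$ is a quotient of $\Gamma_0$ in which the eleven elements of $S\cup\{e\}$ remain distinct. Its Cayley graph, which joins $x$ to $xs$ for $s\in S$, has degree $10$. Paths and balls refer to this graph.

We identify a function $X$ on a group with the operator $(Xf)(x)=\sum_gX(g)f(xg)$, so that products are convolutions. Every bounded operator on $\ell^2$ that commutes with left translations has this form, and $(XY)(e)=(YX)(e)$. Inequalities between operators are meant in the sense of quadratic forms. The compression of $X$ to $\ell^2(K)$, for a subgroup $K$, is given by the restriction $X|_K$. Functions on subgroups are extended by zero. A finitely supported function can be pushed forward to any quotient group, and this operation respects products.

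Let $P:=\one_S$ be the adjacency operator and $\rho:=\|P\|\leq10$. For $z>\rho$ and a subgroup $K$, set
\[
G_z:=(z-P)^{-1}\quad\text{on }\ell^2(\Gamma)\,,\qquad Q_K(z):=(G_z|_K)^{-1}\quad\text{on }\ell^2(K)\,.
\]
Then $G_z(g)>0$ for all $g$, and $z-\rho\leq Q_K(z)\leq z+\rho$. By the Schur complement formula,
\begin{equation}\label{EQ-paths}
Q_K(z)=z-R_K(z)\,,\qquad R_K(z)(g)=\sum_{\gamma}z^{1-|\gamma|}\,,
\end{equation}
where $\gamma$ runs over the paths of length $|\gamma|\geq1$ from $e$ to $g\in K$ having no interior vertex in $K$. Since the graph is connected, the support of $R_K(z)$ generates $K$. When $Q_K(z)$ is finitely supported, we put
\[
q_K(z):=\sum_{g\in K}Q_K(z)(g)\,.
\]
By \eqref{EQ-paths}, $q_K$ is continuous and strictly increasing on $(\rho,+\infty)$. If $K$ is finite, $q_K(z)$ is the eigenvalue of $Q_K(z)$ on the constants, so that
\begin{equation}\label{EQ-q finite}
\frac1{q_K(z)}=\sum_{g\in K}G_z(g)\,,\qquad q_K(z)\geq z-\rho\,.
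\end{equation}

The next two lemmas are forms of the classical relations for Green functions and norms on amalgams (compare \cite{lehner,PW}). We include the short proofs.

\begin{lem}\label{LEM-splitting}
Let $\Gamma=K_1*_JK_2$, with $J$ finite and $S\subset K_1\cup K_2$. For $z>\rho$, the functions $Q_{K_1}(z)$ and $Q_{K_2}(z)$ are finitely supported, and
\[
z-P=Q_{K_1}(z)+Q_{K_2}(z)-Q_J(z)\,.
\]
\end{lem}

\begin{proof}
Let $U_i$ be the set of elements whose reduced expressions start with a letter of $K_i\setminus J$. Then $\Gamma\setminus J=U_1\sqcup U_2$, and every edge leaving $U_i$ ends in $J$. Moreover, $\Gamma\setminus K_1$ is the disjoint union of the sets $xU_2$, $xJ\in K_1/J$, and every edge leaving $xU_2$ ends in $xJ$. The same holds with the indices exchanged. Let $\Sigma_i$ be the contribution to $R_J$ of the paths of length at least $2$ with interior in $U_i$. It follows that
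\[
R_J=P|_J+\Sigma_1+\Sigma_2\,,\qquad R_{K_1}=P|_{K_1}+\Sigma_2\,,\qquad R_{K_2}=P|_{K_2}+\Sigma_1\,.
\]
Since $P=P|_{K_1}+P|_{K_2}-P|_J$, the lemma follows.
\end{proof}

Let $J\subset K$ be finite groups, and let $X$ and $Y$ be self-adjoint convolution operators on $K$ and $J$ respectively. We write $X\succeq Y$ if $X\geq0$ and $\ip{Xf}{f}\geq\ip{Yf|_J}{f|_J}$ for all $f\in\ell^2(K)$. If $X$ is positive definite, then
\begin{equation}\label{EQ-schur}
X\succeq(X^{-1}|_J)^{-1}\,,
\end{equation}
as one sees by optimizing the inequality $\ip{Xf}{f}\geq2\ip f\varphi-\ip{X^{-1}\varphi}{\varphi}$ over all $\varphi$ supported in $J$. In particular, $Q_K(z)\succeq Q_J(z)$.

\begin{lem}\label{LEM-tree}
Let $A$ and $B$ be finite groups with a common subgroup $J$. If $X_A\succeq Y$ on $A$ and $X_B\succeq Y$ on $B$, then $X_A+X_B-Y\geq0$ on $\ell^2(A*_JB)$.
\end{lem}

\begin{proof}
The quadratic form of $X_A+X_B$ is a sum of non-negative terms indexed by the cosets $xA$ and $xB$, that is, by the vertices of the Bass--Serre tree. The form of $Y$ is a sum of terms indexed by the cosets $xJ$, that is, by its edges. By assumption and left invariance, the term of a vertex is at least the term of any edge incident to it. Root the tree and assign to each edge its endpoint farther from the root. This assignment is injective, and the claim follows.
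\end{proof}

\begin{defn}\label{DEF-stage}
A \emph{stage} is a pair $(\Gamma,\zeta)$, together with a splitting $\Gamma=A*_JH$, such that
\begin{itemize}
\item[(i)] $A$ is finite, $J\neq A$ and $S\subset A\cup H$;
\item[(ii)] $H$ is finitely generated and has a non-abelian free subgroup of finite index;
\item[(iii)] $\rho<\zeta<10$ and $q_H(\zeta)=0$.
\end{itemize}
\end{defn}

The group $\Gamma_0$ gives a stage $(\Gamma_0,\zeta_0)$, with $A=\zz/3\zz$, $H=\mathsf F_4$ and $J$ trivial. Indeed, $\|P|_H\|=2\sqrt7$ by Kesten's formula \cite{kesten}, so that $\rho\leq2+2\sqrt7<8$. In the notation of Lemma \ref{LEM-splitting}, with $K_1=A$, we have $q_H(z)=z-8-\Sigma_1$. Here $0<\Sigma_1\leq2/(z-\rho)$, because $e$ has two neighbours in $U_1$. Hence $q_H(8)<0<q_H(10)$.

To each stage we attach the number
\[
M(\Gamma,\zeta):=\sup\Big\{\frac{\ip{G_\zeta\one_\Omega}{\one_\Omega}}{|\Omega|^{1+\alpha}}\,:\,\Omega\subset\Gamma\text{ finite and non-empty}\Big\}\leq\frac1{\zeta-\rho}\,.
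\]

\subsection{The inductive step}

\begin{prop}\label{PROP-step}
Let $(\Gamma,\zeta)$ be a stage. There is a sequence of stages $(\Gamma'_j,\zeta'_j)$, where $\Gamma_j'$ is a quotient of $\Gamma$, with the following properties as $j\to+\infty$.
\begin{itemize}
\item[(a)] The quotient map is eventually injective on each finite subset of $\Gamma$. Both $\zeta_j'$ and the norm $\rho'_j$ of $P$ on $\ell^2(\Gamma_j')$ tend to $\zeta$.
\item[(b)] There are finitely supported functions $f_j$ on $\Gamma'_j$ such that, for every $p\in(2,2+2\alpha)$,
\[
\frac{\|f_j\|_p^p}{\|f_j\|_2^{p-2}\ip{(\zeta_j'-P)f_j}{f_j}}\to+\infty\,.
\]
\item[(c)] $\limsup_jM(\Gamma_j',\zeta_j')\leq M(\Gamma,\zeta)$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{PROP APP}, there are normal subgroups $H_1\supset H_2\supset\dots$ of $H$, with trivial intersection, such that the finite groups $B_j:=H/H_j$ form an expander family and their orders $N_j$ satisfy $N_{j+1}\leq CN_j$. For large $j$ the group $J$ embeds in $B_j$, and we define
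\[
\Gamma'_j:=A*_JB_j\,.
\]
A given element of $H\setminus J$ is mapped into $B_j\setminus J$ for large $j$. A given reduced word therefore stays reduced, which proves the first claim in (a).

From now on $j$ is large, constants do not depend on $j$, and we drop the index, writing $\Gamma'$, $\rho'$, $B$ and $N$. The symbols $G_z'$, $Q'_K$, $q'_K$ refer to $\Gamma'$, whereas $G_z$, $Q_K$, $q_K$ refer to $\Gamma$. We keep the name $Q_H(z)$ for the push-forward of this function to $B$. Finally, we set
\[
\Pi=\Pi_j:=\frac1N\one_B\,.
\]
This is an orthogonal projection on $\ell^2(\Gamma')$, and on $\ell^2(B)$ it is the projection onto the constants.

\medskip
\noindent\emph{Step 1: a spectral gap on the kernel of $\Pi$.} Since $q_H(\zeta)=0$, for $f\in\ell^2(B)$ we have
\[
\ip{Q_H(\zeta)f}{f}=\frac12\sum_{x\in B}\sum_{g\in H}R_H(\zeta)(g)\big(f(x)-f(xg)\big)^2\,.
\]
The support of $R_H(\zeta)$ generates $H$. By expansion, there is $\kappa>0$ such that $Q_H(\zeta)+\Pi\geq2\kappa$ on $\ell^2(B)$ for all $j$. Fix numbers
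\[
\rho<z_1<z_2<z_3<\zeta
\]
with $\|Q_H(z_1)-Q_H(\zeta)\|_{\ell^1(H)}\leq\kappa$. For $z\in\{z_1,\zeta\}$ we then have
\begin{equation}\label{EQ-conv B}
Q_H(z)+\Pi\geq\kappa\quad\text{on }\ell^2(B)\,,\qquad\qquad\big(Q_H(z)+\Pi\big)^{-1}\big|_J\to G_z|_J\,.
\end{equation}
To justify the limit, note that for every polynomial $\psi$
\[
\psi\big(Q_H(z)+\Pi\big)=\psi\big(Q_H(z)\big)+\big(\psi(q_H(z)+1)-\psi(q_H(z))\big)\Pi\,.
\]
The values of this function on $J$ tend to those of $\psi(Q_H(z))$ computed in $H$. The spectra of $Q_H(z)+\Pi$ on $\ell^2(B)$ and of $Q_H(z)$ on $\ell^2(H)$ lie in a fixed compact interval of $(0,+\infty)$. Approximating $s\mapsto1/s$ by polynomials on this interval, and recalling that $Q_H(z)^{-1}=G_z|_H$, we get \eqref{EQ-conv B}.

By \eqref{EQ-schur} and \eqref{EQ-conv B}, for large $j$ we have $Q_H(z_1)+\Pi\succeq Y$, where $Y:=Q_J(z_1)-(z_2-z_1)$. Also $Q_A(z_1)\succeq Y$. Lemma \ref{LEM-tree}, together with the identity of Lemma \ref{LEM-splitting} pushed forward from $\Gamma$ to $\Gamma'$, gives
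\begin{equation}\label{EQ-gap}
P\leq z_2+\Pi\qquad\text{on }\ell^2(\Gamma')\,.
\end{equation}

\medskip
\noindent\emph{Step 2: convergence of the Green functions.} Let $\Theta$ be the spectral projection of $P$ on $\ell^2(\Gamma')$ for the interval $(z_3,+\infty)$. By \eqref{EQ-gap}, $(z_3-z_2)\Theta\leq\Theta\Pi\Theta$. Since $(\Theta\Pi\Theta)(e)=(\Pi\Theta\Pi)(e)\leq\Pi(e)$, we obtain
\[
\Theta(e)\leq\frac CN\,.
\]
Suppose that $z=\rho'+\delta$, with $\delta>0$ depending on $j$, and that along some subsequence
\begin{equation}\label{EQ-hyp z}
z\to\bar z>z_3\,,\qquad N\delta\to+\infty\,.
\end{equation}
Put $\phi(s):=1/(\bar z-\min\{s,z_3\})$. On $\ell^2(\Gamma)$ we have $\phi(P)=G_{\bar z}$, because $\rho<z_3$. On $\ell^2(\Gamma')$, the operator $Z:=G_z'-(z-\min\{P,z_3\})^{-1}$ satisfies $0\leq Z\leq\Theta/\delta$. Hence
\begin{equation}\label{EQ-Z}
G'_z=\phi(P)+Z+o(1)\,,\qquad\|Z\|\leq\frac1\delta\,,\qquad|Z(g)|\leq Z(e)\leq\frac C{N\delta}\,,
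\end{equation}
where $o(1)$ refers to the operator norm. Approximating $\phi$ by polynomials on $[-10,10]$, we deduce that $G'_z(g)\to G_{\bar z}(g)$ for every $g\in A$. As $A$ and $J$ are finite, this gives the first two limits below, and Lemma \ref{LEM-splitting}, applied to both $\Gamma$ and $\Gamma'$, gives the third:
\begin{equation}\label{EQ-conv Q}
Q'_A(z)\to Q_A(\bar z)\,,\qquad Q'_J(z)\to Q_J(\bar z)\,,\qquad\|Q'_B(z)-Q_H(\bar z)\|_{\ell^1(B)}\to0\,.
\end{equation}
In particular, $q_H(\bar z)=\lim q'_B(z)\geq0$, that is, $\bar z\geq\zeta$. It follows that
\begin{equation}\label{EQ-liminf}
\liminf_j\rho'\geq\zeta\,,
\end{equation}
for otherwise a constant $z=\bar z<\zeta$ would satisfy \eqref{EQ-hyp z} along a subsequence.

\medskip
\noindent\emph{Step 3: location of $\rho'$.} We claim that
\begin{equation}\label{EQ-qB}
\delta\leq q'_B(\rho'+\delta)\leq C\delta\qquad\text{whenever }N^{-1/2}\leq\delta\leq1\,.
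\end{equation}
Write $z=\rho'+\delta$ and $q=q'_B(z)$. The lower bound is contained in \eqref{EQ-q finite}. For the upper bound, consider $X:=Q'_B(z)-\frac q2\Pi$. It is positive definite on $\ell^2(B)$, with inverse $G'_z|_B+\frac1q\Pi$. Therefore
\[
X^{-1}|_J\leq Q_J'(z)^{-1}+\frac{|J|}{qN}\,.
\]
Inversion reverses the order of positive definite matrices, $(s^{-1}+\varepsilon)^{-1}\geq s-\varepsilon s^2$ for $s,\varepsilon>0$, and $\|Q'_J(z)\|\leq21$. So \eqref{EQ-schur} gives $X\succeq Q'_J(z)-C/(qN)$. By Lemmas \ref{LEM-splitting} and \ref{LEM-tree}, and then by \eqref{EQ-gap},
\[
z-P+\frac C{qN}\ \geq\ \frac q2\,\Pi\ \geq\ \frac q2\,(P-z_2)\qquad\text{on }\ell^2(\Gamma')\,.
\]
Since $\rho'$ belongs to the spectrum of $P$, and $q\geq\delta\geq N^{-1/2}$, we get
\[
\frac q2(\rho'-z_2)\leq\delta+\frac C{qN}\leq(1+C)\,\delta\,.
\]
By \eqref{EQ-liminf}, $\rho'-z_2\geq z_3-z_2$ for large $j$, and \eqref{EQ-qB} is proved.

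Taking $\delta=N^{-1/2}$ in \eqref{EQ-conv Q} and \eqref{EQ-qB}, we see that every limit point $\bar z$ of $\rho'$ satisfies $q_H(\bar z)=0$. Hence $\rho'\to\zeta$.

\medskip
\noindent\emph{Step 4: the new splitting.} Let $i=i(j)$ be the largest index such that $N_i\leq N^\alpha/\log N$. Then $i<j$, $i\to+\infty$ and
\begin{equation}\label{EQ-k}
k:=N_i\asymp\frac{N^\alpha}{\log N}=o(N^{1/2})\,.
\end{equation}
This is the point where $d\geq4$ is used. Let $\pi:B\to B_i$ be the quotient map, and set $J':=\pi^{-1}(J)$ and $H':=A*_JJ'$. Then
\[
\Gamma'=B*_{J'}H'\,,\qquad S\subset B\cup H'\,.
\]
Both $[B:J']=k/|J|$ and $[J':J]=N/k$ tend to infinity. In particular, $J'\neq B$, and $H'$ is an amalgam of two finite groups over a subgroup of index at least $2$ in one and at least $3$ in the other. Such a group has a non-abelian free subgroup of finite index \cite{serre}. So the new splitting satisfies (i) and (ii) of Definition \ref{DEF-stage}, with $B$ in the role of the finite factor.

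It remains to find a zero of $q'_{H'}$. Comparing the identities that Lemma \ref{LEM-splitting} gives for the two splittings of $\Gamma'$, we obtain
\begin{equation}\label{EQ-qH'}
q'_{H'}(z)=q'_A(z)-q'_J(z)+q'_{J'}(z)\,.
\end{equation}
Fix $t>0$, and take $z=\rho'+t/k$ and $q=q'_B(z)$. By \eqref{EQ-k}, both \eqref{EQ-conv Q}, with $\bar z=\zeta$, and \eqref{EQ-qB} apply. Thus $t\leq kq\leq Ct$ for large $j$, with $C$ independent of $t$. Let $\bar Q$ be the push-forward of $Q'_B(z)$ by $\pi$. Its inverse is the push-forward of $G_z'|_B$, and its eigenvalue on the constants is $q$. Hence
\[
\frac1{q'_{J'}(z)}=\sum_{g\in J}\bar Q^{-1}(g)\,,\qquad\bar Q^{-1}=(\bar Q+\Pi_i)^{-1}+\Big(\frac1q-\frac1{q+1}\Big)\Pi_i\,.
\]
By \eqref{EQ-conv Q}, $\|\bar Q-Q_H(\zeta)\|_{\ell^1(B_i)}\to0$. Using \eqref{EQ-conv B} with $i$ in place of $j$, we find $(\bar Q+\Pi_i)^{-1}|_J\to G_\zeta|_J$. So \eqref{EQ-qH'} becomes
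\[
q'_{H'}\Big(\rho'+\frac tk\Big)=q_A(\zeta)-q_J(\zeta)+\Big(\frac1{q_J(\zeta)}+\frac{|J|}{kq}\Big)^{-1}+o(1)\,.
\]
Since $J\neq A$, \eqref{EQ-q finite} gives $0<q_A(\zeta)<q_J(\zeta)$. For large $j$, the right-hand side is therefore negative if $t$ is a small enough constant, and positive if $t$ is a large enough constant. By continuity, there is $\zeta'$ such that
\begin{equation}\label{EQ-zeta'}
q'_{H'}(\zeta')=0\,,\qquad\delta:=\zeta'-\rho'\asymp\frac{\log N}{N^\alpha}\,.
\end{equation}
In particular $\zeta'\to\zeta<10$. Thus $(\Gamma',\zeta')$ is a stage for large $j$, and (a) is proved. In the rest of the proof $z=\zeta'$, $\bar z=\zeta$, and $\delta$ is as in \eqref{EQ-zeta'}.

\medskip
\noindent\emph{Step 5: proof of (b).} Let $q=q'_B(\zeta')$ and $f:=q\,G'_{\zeta'}\one_B\in\ell^2(\Gamma')$. By \eqref{EQ-q finite}, $f=1$ on $B$. By \eqref{EQ-qB} and $\zeta'-P\geq\delta$,
\[
\ip{(\zeta'-P)f}{f}=qN\leq C\delta N\,,\qquad\|f\|_2^2\leq\frac{qN}\delta\leq CN\,.
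\]
The restriction $f_j$ of $f$ to a large enough finite set containing $B$ satisfies the same upper bounds, with a larger $C$, and $\|f_j\|_p^p\geq N$. The quotient in (b) is thus at least $cN^{\alpha-\frac{p-2}2}/\log N$, which diverges for $p<2+2\alpha$.

\medskip
\noindent\emph{Step 6: proof of (c).} We use the decomposition \eqref{EQ-Z}. For every finite $\Omega\subset\Gamma'$,
\[
\ip{Z\one_\Omega}{\one_\Omega}\leq\frac{C|\Omega|}\delta\min\Big\{1,\frac{|\Omega|}N\Big\}\leq\frac{C|\Omega|^{1+\alpha}}{\delta N^\alpha}\leq\frac{C}{\log N}\,|\Omega|^{1+\alpha}\,.
\]
Set $M:=M(\Gamma,\zeta)$ and fix $\varepsilon>0$. It remains to show that, for large $j$ and all finite $\Omega\subset\Gamma'$,
\begin{equation}\label{EQ-regular part}
\ip{\phi(P)\one_\Omega}{\one_\Omega}\leq(M+2\varepsilon)|\Omega|^{1+\alpha}\,.
\end{equation}
Choose an integer $m$ with $Mm^\alpha\geq\sup\phi$. Then \eqref{EQ-regular part} is clear if $|\Omega|\geq m$. Next choose a polynomial $\psi$, of degree $r\geq1$, with $|\phi-\psi|\leq\varepsilon$ on $[-10,10]$. If $|\Omega|<m$, split $\Omega$ into clusters $\Omega_l$ by linking points at distance at most $r$. The kernel of $\psi(P)$ vanishes between different clusters, and each cluster has diameter at most $mr$. Once $\Gamma\to\Gamma'$ is injective on the ball of radius $2mr$, each $\Omega_l$ lifts to a subset of $\Gamma$ with the same cardinality and the same value of $\ip{\psi(P)\one_{\Omega_l}}{\one_{\Omega_l}}$. On $\ell^2(\Gamma)$ we have $\psi(P)\leq G_\zeta+\varepsilon$. Therefore
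\[
\ip{\phi(P)\one_\Omega}{\one_\Omega}\leq\varepsilon|\Omega|+\sum_l\big(M|\Omega_l|^{1+\alpha}+\varepsilon|\Omega_l|\big)\,,
\]
which gives \eqref{EQ-regular part}.
\end{proof}

\subsection{Proof of Theorem \ref{THM 2}(iii)}

Fix exponents $p_n\in(2,2+2\alpha)$ increasing to $2+2\alpha$, and put $\overline M:=M(\Gamma_0,\zeta_0)+1$. We construct stages $(\Gamma_n,\zeta_n)$, radii $r_n$ and compact intervals $I_n$ containing $\zeta_n$ in their interior. We write $\rho_n$ for the norm of $P$ on $\ell^2(\Gamma_n)$ and $\delta_n:=\zeta_n-\rho_n>0$. We start from $(\Gamma_0,\zeta_0)$, with $r_0=1$ and any such interval $I_0\subset(\rho_0,10)$.

Let $n\geq1$. Applying Proposition \ref{PROP-step} to $(\Gamma_{n-1},\zeta_{n-1})$ and taking $j$ large, we obtain a stage $(\Gamma_n,\zeta_n)$ such that
\begin{itemize}
\item[1.] $\Gamma_{n-1}\to\Gamma_n$ is injective on the ball of radius $r_{n-1}$ centred at $e$;
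\item[2.] $\zeta_n$ lies in the interior of $I_{n-1}$, $\delta_n\leq1/n$ and $M(\Gamma_n,\zeta_n)<\overline M$;
\item[3.] there is a finitely supported $f_n$ on $\Gamma_n$ satisfying, for $z=\zeta_n$,
\begin{equation}\label{EQ-fn}
\|f_n\|_{p_n}^{p_n}>n\,\|f_n\|_2^{p_n-2}\ip{(z-P)f_n}{f_n}\,.
\end{equation}
\end{itemize}
We choose $I_n\subset I_{n-1}$, of length at most $\delta_n/4$, so that \eqref{EQ-fn} holds for all $z\in I_n$. For later use, we also fix a polynomial $\psi_n$ such that
\begin{equation}\label{EQ-psi n}
\psi_n\geq0\ \text{ on }[-10,10]\,,\qquad\psi_n\leq\delta_n^{\,n}\ \text{ on }[-10,\rho_n]\,,\qquad\psi_n\geq1\ \text{ on }[\rho_n+\delta_n/2,10]\,.
\end{equation}
Finally, we take an integer $r_n>\max\{r_{n-1},\deg\psi_n\}$ such that $f_n$ is supported in the ball of radius $r_n-1$.

Let $\Gamma_\infty$ be the quotient of $\Gamma_0$ by the union of the kernels of the maps $\Gamma_0\to\Gamma_n$. We define $\G_d$ as its Cayley graph with respect to $S$, with edges of length $1$. The map $\Gamma_n\to\Gamma_\infty$ is injective on the ball of radius $r_n$. In particular, $\Gamma_\infty$ is infinite and $\G_d$ is a periodic graph of degree $10$.

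Both $\zeta_n$ and $\rho_n$ converge to the only point $\zeta_\infty$ of $\bigcap_nI_n$. Let $\rho_\infty$ be the norm of $P$ on $\ell^2(\Gamma_\infty)$. A finitely supported function $f$ on $\Gamma_\infty$ lifts to $\Gamma_n$ for all large $n$, with the same norms and the same value of $\ip{Pf}{f}$. This gives $\rho_\infty\leq\zeta_\infty$. On the other hand, the norm of $P$ equals $\lim_m(P^{2m}(e))^{1/2m}$ on every group, so it cannot decrease in a quotient, and $\rho_\infty\geq\rho_n$ for all $n$. Hence
\[
\rho_\infty=\zeta_\infty<10\,.
\]
By Remark \ref{REM-regular}, $\lambda_{\G_d}>0$ and $L$ is a positive multiple of $\zeta_\infty-P$.

Let $p<2+2\alpha$. We regard $f_n$ as a function on $\Gamma_\infty$, where it satisfies \eqref{EQ-fn} with $z=\zeta_\infty$. The quantity $\|f\|_p^p/\|f\|_2^{p-2}$ is non-increasing in $p$, so \eqref{EQ-fn} remains true with $p$ in place of $p_n$ for large $n$. Thus \eqref{EQ-GN discrete} fails.

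Let $p>2+2\alpha$ and let $f$ be finitely supported on $\Gamma_\infty$. Denote by $a_1\geq a_2\geq\dots$ the non-zero values of $|f|$, counted with multiplicity, and by $\Omega_m$ a set of $m$ points carrying the first $m$ of them. We lift $f$ to $\Gamma_n$, for large $n$, and use the Cauchy--Schwarz inequality there:
\[
(ma_m)^2\leq\ip{|f|}{\one_{\Omega_m}}^2\leq\ip{G_{\zeta_n}\one_{\Omega_m}}{\one_{\Omega_m}}\,\ip{(\zeta_n-P)|f|}{|f|}\leq\overline M\,m^{1+\alpha}\ip{(\zeta_n-P)f}{f}\,.
\]
Letting $n\to+\infty$ gives $a_m^2\leq Cm^{\alpha-1}\ip{Lf}{f}$. Since also $a_m^2\leq\|f\|_2^2/m$,
\[
\|f\|_p^p=\sum_ma_m^p\leq C\,\|f\|_2^{p-2}\ip{Lf}{f}\sum_{m\geq1}m^{\alpha-1-\frac{p-2}2}\,,
\]
and the last series converges. By density, \eqref{EQ-GN discrete} holds.

Proposition \ref{PROP-discrete} now yields $p_{\G_d}=2+2\alpha=2+4/d$, which proves (iii). By (i) and (ii), no effective dimension lies outside $\{1,2,3\}\cup[4,+\infty]$, and the values $1,2,3$ and $+\infty$ are attained by the ladder, the square grid, the cubic grid and the homogeneous tree of degree $3$. The proof of Theorem \ref{THM 2} is complete. \hfill$\Box$

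\begin{rem}
By H\"older's inequality, \eqref{EQ-sobolev} implies \eqref{EQ-GN discrete} with $p=4-4/q$. On $\G_4$, inequality \eqref{EQ-sobolev} therefore holds for $q=4$ and fails for every $q<4$.
\end{rem}

\subsection{Proof of Theorem \ref{THM 3}}

Let $\G=\G_d$ be the graph just constructed and $p\in(2,2+4/d)$. Then $\mathcal F(\mu)<0$, and ground states exist, for every $\mu>0$.

Let $\Theta_n$ be the spectral projection of $P$ on $\ell^2(\Gamma_\infty)$ for $[\rho_n+\delta_n/2,10]$. The number $\psi_n(P)(e)$ is the same on $\Gamma_n$ and on $\Gamma_\infty$, so \eqref{EQ-psi n} gives $\Theta_n(e)\leq\delta_n^{\,n}$. Hence $\|\Theta_nf\|_\infty\leq\delta_n^{\,n/2}\|f\|_2$. Moreover, $\rho_\infty\in I_n$ implies $\rho_\infty-P\geq\frac{\delta_n}4(1-\Theta_n)$. We write $\|f\|_p\leq\|\Theta_nf\|_p+\|(1-\Theta_n)f\|_2$ and pass to the metric graph by \eqref{EQ-split}. This gives, with $C$ independent of $n$,
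\[
\|u\|_p\leq C\,\delta_n^{\frac{n(p-2)}{2p}}\|u\|_2+C\,\delta_n^{-\frac12}D(u)^{\frac12}\,,\qquad u\in H^1(\G)\,.
\]
Let $u$ be a ground state of mass $\mu\leq1$, and set $\xi=\xi(u):=\|u\|_p/\|u\|_2$. From $F(u)<0$ we get $D(u)/\mu\leq\mu^{\frac{p-2}2}\xi^p$. By \eqref{EQ-GN 1d}, it follows that $\xi^p\leq C(1+\xi^p)^{\frac{p-2}4}$, so that $\xi\leq C$. It also follows that
\begin{equation}\label{EQ-xi}
\xi\leq C\,\delta_n^{\frac{n(p-2)}{2p}}+C\,\delta_n^{-\frac12}\mu^{\frac{p-2}4}\xi^{\frac p2}\qquad\text{for every }n\geq1\,.
\end{equation}
This has two consequences. First, letting $\mu\to0$ and then $n\to+\infty$ shows that $\xi(u)\to0$ as $\mu\to0$, uniformly among ground states. Second, for $\xi=\xi_n:=\delta_n^{2/(p-2)}$ the right-hand side of \eqref{EQ-xi} is $o(\xi_n)$, uniformly in $\mu\leq1$. So, for large $n$, no ground state of mass at most $1$ has $\xi(u)=\xi_n$.

Fix $\bar\mu\in(0,1]$ and a ground state $\bar u$ of mass $\bar\mu$, and take such a large $n$ with $\xi_n<\xi(\bar u)$. Let $X_+$, respectively $X_-$, be the set of masses in $(0,\bar\mu]$ that carry a ground state with $\xi\geq\xi_n$, respectively $\xi\leq\xi_n$. These sets are non-empty and cover $(0,\bar\mu]$. They are also relatively closed. Indeed, if $u_l$ are ground states of masses $m_l\to\mu>0$, then $\sqrt{\mu/m_l}\,u_l$ is a minimizing sequence at mass $\mu$ by the continuity of $\mathcal F$, and Proposition \ref{PROP-compactness} applies.

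By connectedness, some $\mu\leq\bar\mu$ lies in $X_+\cap X_-$. At this mass there are ground states $u$ and $v$ with $\xi(u)>\xi_n>\xi(v)$. Testing \eqref{EQ-NLSE} with $u$ gives $\lambda\mu=(1-2/p)\|u\|_p^p-2\EE_\G(\mu)$, and likewise for $v$, so their multipliers are different. As $\bar\mu$ is arbitrarily small, the theorem follows. \hfill$\Box$

\appendix
\section{Appendix}\label{appendix}

Let $H$ be a finitely generated group. We say that finite quotients $B_j$ of $H$ form an \emph{expander family} if, for a finite symmetric generating set $T$ of $H$, there is $c>0$ such that
\[
\sum_{x\in B_j}\sum_{g\in T}\big(f(x)-f(xg)\big)^2\geq c\,\|f\|_2^2
\]
for all $j$ and all $f\in\ell^2(B_j)$ with zero sum. This property does not depend on $T$, and by Cheeger's inequality it is equivalent to the combinatorial definition of expansion.

We use the following case of a theorem of Salehi Golsefidy \cite[Theorem 1]{SG}. Let $H\subset\mathrm{GL}_n(\zz)$ be an infinite, finitely generated group such that the identity component of its Zariski closure is perfect. Then the reductions of $H$ modulo prime powers form an expander family.

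\begin{prop}\label{PROP APP}
Let $H$ be a finitely generated group with a non-abelian free subgroup of finite index. There are normal subgroups $H_1\supset H_2\supset\dots$ of finite index in $H$ such that $\bigcap_jH_j=\{e\}$, the indices $[H_j:H_{j+1}]$ are bounded, and the groups $H/H_j$ form an expander family.
\end{prop}

\begin{proof}
Passing to the normal core, we find a normal subgroup $\mathsf F$ of $H$, of finite index $m$, which is free of finite rank at least $2$. Fix an embedding $\tau:\mathsf F\to\mathrm{SL}_2(\zz)$. Its image is Zariski dense in $\mathrm{SL}_2$, because proper algebraic subgroups of $\mathrm{SL}_2$ are virtually solvable.

The representation induced by $\tau$ embeds $H$ in $\mathrm{GL}_{2m}(\zz)$. Its restriction to $\mathsf F$ is the direct sum of the representations $x\mapsto\tau(h^{-1}xh)$, where $h$ runs over representatives of $H/\mathsf F$, and each of them has image $\tau(\mathsf F)$. The identity component $\mathbf G$ of the Zariski closure of $H$ is therefore a subgroup of $(\mathrm{SL}_2)^m$ that projects onto every factor. The radical of $\mathbf G$ projects onto a connected, solvable, normal subgroup of each factor, and so it is trivial. Thus $\mathbf G$ is semisimple, hence perfect.

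Let $H_j$ be the kernel of the reduction of $H$ modulo $2^j$. These subgroups have trivial intersection, $[H_j:H_{j+1}]\leq2^{4m^2}$, and the quotients form an expander family by the theorem quoted above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} R. Adami, S. Dovetta, \emph{One-dimensional versions of three-dimensional system: ground states for the NLS on the spatial grid}, Rend. Mat. Appl. 39 (2018), 181--194.

\bibitem{ADR} R. Adami, S. Dovetta, A. Ruighi, \emph{Quantum graphs and dimensional crossover: the honeycomb}, Commun. Appl. Ind. Math. 10 (2019), 109--122.

\bibitem{ADST} R. Adami, S. Dovetta, E. Serra, P. Tilli, \emph{Dimensional crossover with a continuum of critical exponents for NLS on doubly periodic metric graphs}, Anal. PDE 12 (2019), 1597--1612.

\bibitem{AST} R. Adami, E. Serra, P. Tilli, \emph{Threshold phenomena and existence results for NLS ground states on metric graphs}, J. Funct. Anal. 271 (2016), 201--223.

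\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{cartwright} D. I. Cartwright, \emph{Some examples of random walks on free products of discrete groups}, Ann. Mat. Pura Appl. 151 (1988), 1--15.

\bibitem{CSC} T. Coulhon, L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993), 293--314.

\bibitem{dovetta} S. Dovetta, \emph{Mass-constrained ground states of the stationary NLSE on periodic metric graphs}, NoDEA Nonlinear Differential Equations Appl. 26 (2019); arXiv:1811.06798.

\bibitem{dovetta uniq} S. Dovetta, \emph{Non-uniqueness of normalized ground states for nonlinear Schr\"odinger equations on metric graphs}, arXiv:2409.04098.

\bibitem{DST trees} S. Dovetta, E. Serra, P. Tilli, \emph{NLS ground states on metric trees: existence results and open questions}, J. Lond. Math. Soc. 102 (2020), 1223--1240; arXiv:1905.00655.

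\bibitem{DST uniq} S. Dovetta, E. Serra, P. Tilli, \emph{Uniqueness and non-uniqueness of prescribed mass NLS ground states on metric graphs}, Adv. Math. 374 (2020), 107352.

\bibitem{dunwoody} M. J. Dunwoody, \emph{Folding sequences}, in: The Epstein Birthday Schrift, Geom. Topol. Monogr. 1 (1998), 139--158.

\bibitem{DPT} M. Dussaule, M. Peign\'e, S. Tapie, \emph{Exotic local limit theorems at the phase transition in free products}, Electron. J. Probab. 29 (2024), article no. 84.

\bibitem{folland} G. B. Folland, \emph{Real Analysis: Modern Techniques and Their Applications}, 2nd ed., Wiley, 1999.

\bibitem{gouezel} S. Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014), 893--928.

\bibitem{gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--78.

\bibitem{haagerup} U. Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. 50 (1979), 279--293.

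\bibitem{kesten} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem{lehner} F. Lehner, \emph{Computing norms of free operators with matrix coefficients}, Amer. J. Math. 121 (1999), 453--486.

\bibitem{PW} M. A. Picardello, W. Woess, \emph{Random walks on amalgams}, Monatsh. Math. 100 (1985), 21--33.

\bibitem{SG} A. Salehi Golsefidy, \emph{Super-approximation, II: the $p$-adic case and the case of bounded powers of square-free integers}, J. Eur. Math. Soc. 21 (2019), 2163--2232; arXiv:1602.00409.

\bibitem{SC} L. Saloff-Coste, \emph{Isoperimetric inequalities and decay of iterated kernels for almost-transitive Markov chains}, Combin. Probab. Comput. 4 (1995), 419--442.

\bibitem{serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{SV} N. Soave, L. Villata, \emph{Ground states for the NLS equation with combined nonlinearity on periodic metric graphs}, arXiv:2602.01336.

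\bibitem{trofimov} V. I. Trofimov, \emph{Graphs with polynomial growth}, Math. USSR-Sb. 51 (1985), 405--417.

\bibitem{weinstein} M. I. Weinstein, \emph{Excitation thresholds for nonlinear localized modes on lattices}, Nonlinearity 12 (1999), 673--691.

\bibitem{woess} W. Woess, \emph{Random Walks on Infinite Graphs and Groups}, Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
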